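\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\wid}{\textnormal{\texttt{width}}}
\newcommand{\home}{\textnormal{\texttt{home}}}
\newcommand{\wit}{\textnormal{\texttt{wit}}}
\newcommand{\gain}{\textnormal{\texttt{gain}}}

\begin{document}

\title{A $\left(\frac34-\eps\right)$-Approximation for Unweighted Generalized Assignment\\ via Local Search and LP Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

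\begin{abstract}
Fleischer et al.\ [Math.\ Oper.\ Res., 2011] obtained the ratio $1-\frac1e$ for the {\em generalized assignment problem} (GAP) by sampling from a configuration LP. Feige and Vondr\'ak raised this ratio by a minuscule constant. We know of no larger published gain, even when all values are equal. In that case the problem is to complete as many jobs as possible by a common deadline on unrelated machines. How far above $1-\frac1e$ can one get?

We give a deterministic $\left(\frac34-\eps\right)$-approximation for unweighted GAP, which also allows a cardinality constraint on each bin. If capacities may be exceeded by a factor $1+\gamma$, the ratio becomes $\frac{3-2\gamma}{4-3\gamma}-\eps$ for every $\gamma\in[0,1]$. In particular, one can schedule a $\frac34-\eps$ fraction of the jobs on unrelated machines within the optimal makespan $T$, and a $\frac45-\eps$ fraction within $\frac32T$. The published fractions were $1-\frac1e+10^{-180}$ and $0.6533$, respectively. The proof balances two algorithms through one parameter of the instance, the size $\nu$ of a maximum matching between items and bins. LP rounding packs $\OPT-\nu$ items, and we show that a local search packs nearly $\frac{2\OPT+\nu}{3}$ items.
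\end{abstract}

\section{Introduction}

In the {\sc generalized assignment problem (GAP)}, each item has a size and a value in each bin, and the aim is to pack items of maximum total value without exceeding any capacity. GAP is the central example of a {\sc separable assignment problem (SAP)}. For this class, Fleischer et al.~\cite{FGMS} solve a configuration LP and let each bin draw its content independently, which gives the ratio $1-\frac1e$.

Doron-Arad, Kulik and Shachnai~\cite{DKS} asked whether this ratio can be improved for natural SAP variants by rounding the LP iteratively. They obtained an efficient approximation scheme for identical bins with a knapsack and a cardinality constraint. Far less is known when the size of an item depends on the bin. The best published ratio for GAP exceeds $1-\frac1e$ by a tiny constant~\cite{FV}, and this is also the best published ratio when all values equal $1$. This leads to the following question.

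\begin{center}
\fbox{\parbox{0.9\textwidth}{\centering Can the ratio of \cite{FGMS} be improved substantially when item sizes vary across the bins?}}
\end{center}

We answer it positively for unit values. We study {\sc unweighted GAP with cardinality constraints (UGAP)}: pack as many items as possible, where each bin has its own item sizes, its own capacity, and its own bound on the number of items. The bounds may be vacuous, so UGAP includes the usual unweighted GAP. An application is described in Appendix~\ref{sec:app}.

\subsection{Related Work}

The rounding of Shmoys and Tardos~\cite{ST} implies a $\frac12$-approximation for GAP, as observed by Chekuri and Khanna~\cite{CK}, who also proved that GAP is APX-hard for unit values. The ratio $1-\frac1e$ is due to Nutov et al.~\cite{NBY} for values that do not depend on the bin, and to Fleischer et al.~\cite{FGMS} in general. The latter algorithm also handles cardinality constraints. Feige and Vondr\'ak~\cite{FV} obtained $1-\frac1e+10^{-180}$ for GAP. For arbitrary values, it is NP-hard to beat $\frac{10}{11}$~\cite{CG}, and a stronger bound holds under the Unique Games Conjecture~\cite{Vis}.

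Unweighted GAP is closely tied to makespan minimization on unrelated machines. If the optimal makespan is $T$, all the jobs can be scheduled efficiently within $2T$~\cite{LST}. Davies, Guruswami and Ren~\cite{DGR} asked what fraction of the jobs can be scheduled within a smaller bound. Within $T$, the best known fraction was that of~\cite{FV}. They achieved the fraction $0.6533$ within $\frac32T$. There has been rapid recent progress on throughput maximization on {\em identical} machines~\cite{AGTW,CKK}, but in that problem processing times do not depend on the machine.

Local search with swaps of logarithmic size comes from work on independent sets and set packing, by Berman and F\"urer~\cite{BF}, Halld\'orsson~\cite{Hal}, and Cygan et al.~\cite{CGM}. Sviridenko and Ward~\cite{SW} and Cygan~\cite{Cyg} showed how to find suitable swaps in polynomial time by color coding~\cite{AYZ}; see also F\"urer and Yu~\cite{FY}. These results concern sets of bounded cardinality, whereas a bin in UGAP may hold any number of items.

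\subsection{Our Results}

Our main result is the following. We write $|\cI|$ for the encoding size of an instance $\cI$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a deterministic $\left(\frac34-\eps\right)$-approximation for \textnormal{UGAP} with running time $|\cI|^{O(\eps^{-2})}$. If every cardinality bound is at most $k$, its ratio is also at least $\frac23+\frac1{3k}-\eps$.
\end{theorem}

The second bound is $\frac56-\eps$ for $k=2$ and $\frac79-\eps$ for $k=3$. The same method gives a trade-off between the number of packed items and the load of the bins.

\begin{theorem}\label{thm:tradeoff}
For every $\eps\in(0,1)$ and rational $\gamma\in[0,1]$, there is a deterministic algorithm with running time $|\cI|^{O(\eps^{-2})}$ which packs at least
$$\left(\frac{3-2\gamma}{4-3\gamma}-\eps\right)\cdot\OPT$$
items. It respects the cardinality bounds and loads each bin to at most $1+\gamma$ times its capacity. Here $\OPT$ is the optimum for the original capacities.
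\end{theorem}

\begin{corollary}\label{cor:makespan}
Fix $\eps\in(0,1)$ and a rational $\gamma\in[0,1]$. Given jobs on unrelated machines with optimal makespan $T$, one can schedule in polynomial time a $\frac{3-2\gamma}{4-3\gamma}-\eps$ fraction of the jobs within makespan $(1+\gamma)T$.
\end{corollary}

Up to $\eps$, the fraction is $\frac34$ at makespan $T$ and $\frac45$ at $\frac32T$, and it tends to $1$ as the makespan tends to $2T$. Thus we exceed the fraction of~\cite{DGR} without any increase in the makespan.

Our results require unit values. We do not improve the ratio for GAP with arbitrary values. We also obtain no bound on the integrality gap of the configuration LP, since the local search is compared with an integral optimum.

\subsection{Technical Overview}

Let $\nu$ be the largest number of items that can be packed with at most one item per bin.

\paragraph{The Algorithm.} We compute two solutions and keep the larger one.
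\begin{enumerate}
\item Solution $A$ is a local optimum with respect to certain swaps of logarithmic size, and has $\nu$ nonempty bins.
\item Solution $B$ is obtained by rounding the assignment LP as in~\cite{ST}, and then removing one item from each overloaded bin.
\end{enumerate}

\paragraph{High Level Analysis.} The items removed from $B$ come from distinct bins, so $|B|\ge\OPT-\nu$. This is a good bound when $\nu$ is small. We prove that local search is good when $\nu$ is large:
\begin{equation}\label{eq:overview}
3|A|\ \gtrsim\ 2\cdot\OPT+\nu .
\end{equation}
Adding the two bounds cancels $\nu$ and gives $3|A|+|B|\gtrsim3\cdot\OPT$.

\paragraph{Exchange Forests and Equation~\eqref{eq:overview}.} Join each item of an optimal solution to the items of $A$ that must leave its bin to make room for it. We show that these edges can be chosen to form a forest. Every nonempty bin contributes a tree, so there are at most $\OPT+|A|-\nu$ such edges. Also join each optimal item to its own copy in $A$, if there is one. This adds at most $|A|$ edges.

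Suppose that every optimal item has degree at least $2$. Those of degree exactly $2$ can be seen as the edges of a multigraph on $A$. If there are noticeably more than $|A|$ of them, this multigraph has a subgraph of logarithmic size with more edges than vertices, and that subgraph is an improving swap. Otherwise the total degree is at least about $3\cdot\OPT-|A|$. Comparing the two counts gives~\eqref{eq:overview}.

\paragraph{Technical Contribution.} The degree count and the use of color coding follow the work on set packing cited above, and the LP rounding is that of~\cite{ST}. Our contribution is the additive term $\nu$ in~\eqref{eq:overview}, which cancels the rounding loss, together with the structure needed to attain it in polynomial time.

The main obstacle is that feasibility in a knapsack is not a pairwise condition. Many new items may share the room vacated by one old item, and a dynamic program cannot track such sharing between distant parts of a swap. The usual treatment of degree-one vertices, by repeated deletion, can create exactly this kind of sharing. We instead keep these vertices as loops, and attach to them short sequences of one-for-one replacements. The resulting swap splits into pieces of constant size, each of which is feasible on its own.

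\subsection{Organization}

Section~\ref{sec:defs} fixes notation. Section~\ref{sec:alg} presents the algorithm and derives the two theorems from four lemmas. Three of these are proved in Section~\ref{sec:analysis}, and the main one in Section~\ref{sec:structure}. Section~\ref{sec:reduction} proves Corollary~\ref{cor:makespan}.

\section{Preliminaries}\label{sec:defs}

Let $[t]=\{1,\ldots,t\}$, and let $f(S)=\sum_{x\in S}f(x)$ for a function $f$ and a finite set $S$. Multigraphs may have loops, and a loop adds two to the degree of its vertex.

An instance $\cI$ of UGAP consists of a set $I$ of $n$ items and $m$ bins. Each bin $b\in[m]$ has a size function $s_b:I\to\mathbb{Q}_{\ge0}$ and a cardinality bound $k_b\in[n]$. Capacities are scaled to $1$. A {\em solution} is a tuple $A=(A_1,\ldots,A_m)$ of pairwise disjoint subsets of $I$ with $|A_b|\le k_b$ and $s_b(A_b)\le1$ for all $b$. Its value is $|A|=\sum_b|A_b|$, and $\OPT$ is the maximum value. A {\em $\gamma$-relaxed solution} is defined in the same way, with $s_b(A_b)\le1+\gamma$.

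A {\em placement} is a pair $o=(i,b)$ with $s_b(i)\le1$. Its size is $s(o)=s_b(i)$. The placements are the edges of a bipartite graph between items and bins, and $\nu$ is the size of a maximum matching in this graph. A solution is {\em spread} if it has $\nu$ nonempty bins. No solution has more.

\paragraph{Slots.} Given a solution $A$, we divide each bin $b$ into $k_b$ {\em slots}. The items of $A_b$ occupy the first $|A_b|$ slots, one item per slot, in a fixed order. The other slots are {\em vacant}. Every slot $\sigma$ except the first has $\wid(\sigma)$ equal to the size of its occupant, or $0$ if it is vacant. The first slot gets the remaining width, so that the widths in each bin sum to $1$.

Thus each slot is at least as wide as its occupant, and a vacant slot has positive width only if it is the first slot of an empty bin. If the item of a placement $o$ is packed in $A$, then $\home(o)$ is the slot which it occupies. Otherwise $o$ has no home. For a set $X$ of placements or of slots, $X_b$ denotes its members that belong to bin $b$.

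We use the following result of Naor, Schulman and Srinivasan~\cite{NSS}.

\begin{lemma}\label{lem:hash}
Given a finite set $W$ and $K\in\mathbb{N}$, one can construct in time $2^{O(K)}|W|^{O(1)}$ a family of maps $W\to[K]$ such that every subset of $W$ with at most $K$ elements is mapped injectively by some member of the family.
\end{lemma}

\section{The Algorithm}\label{sec:alg}

We first define the moves of the local search, with respect to a solution $A$ and its slots.

\begin{definition}[Exchange]
An {\em exchange} is a pair $E=(X,Y)$, where $X$ is a set of placements and $Y$ is a set of slots, such that $|X_b|\le|Y_b|$ and $s(X_b)\le\wid(Y_b)$ for every bin $b$. Its {\em order} is $|X|+|Y|$, and $\gain(E)$ is $|X|$ minus the number of occupied slots in $Y$.
\end{definition}

\begin{definition}[Chain]
A {\em chain} is a sequence of exchanges $(X^1,Y^1),\ldots,(X^t,Y^t)$, possibly empty ones, with the following properties, where $Y^0=Y^{t+1}=\emptyset$.
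\begin{enumerate}
\item[(C1)] The sets $Y^1,\ldots,Y^t$ are pairwise disjoint.
\item[(C2)] No item occurs twice among the placements of $X^1,\ldots,X^t$.
\item[(C3)] If $o\in X^j$ has a home, then $\home(o)\in Y^{j-1}\cup Y^j\cup Y^{j+1}$.
\end{enumerate}
The {\em breadth} of the chain is the largest order of its exchanges, and its {\em length} is the sum of their orders. The chain is {\em improving} if the sum of the gains is positive.
\end{definition}

To {\em apply} a chain, remove the occupants of $Y=\bigcup_jY^j$ and then perform all the placements of $X=\bigcup_jX^j$. By (C1), the pair $(X,Y)$ is an exchange. The items that stay in bin $b$ number at most $k_b-|Y_b|$ and have total size at most $1-\wid(Y_b)$, so both constraints of the bin still hold. By (C2) and (C3), no item is packed twice. This proves the next observation.

\begin{observation}\label{obs:apply}
Applying an improving chain to $A$ gives a solution of value at least $|A|+1$.
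\end{observation}

For the rest of the paper we set
\begin{equation}\label{eq:params}
L=\left\lceil\frac2\eps\right\rceil,\qquad \ell=L\left(4\lceil\log_2n\rceil+6\right),\qquad p=1008L^2,\qquad K=5L(\ell+1).
\end{equation}
A chain is {\em admissible} if it has breadth at most $p$ and length at most $K$.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
{\bf Algorithm 1: Search and Round}\\
{\bf input:} a UGAP instance $\cI$, $\eps\in(0,1)$ and $\gamma\in[0,1]$.\\
{\bf output:} a $\gamma$-relaxed solution for $\cI$.
\begin{enumerate}
\item Let $A$ be the empty solution.
\item Make $A$ spread, using Lemma~\ref{lem:spread}.
\item If $A$ has an improving admissible chain, find one using Lemma~\ref{lem:search}, apply it, and go to Step 2.
\item Compute a $\gamma$-relaxed solution $B$ using Lemma~\ref{lem:round}.
\item Return whichever of $A$ and $B$ has the larger value.
\end{enumerate}}}
\end{center}

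\paragraph{Main Lemmas.} The first three lemmas implement the steps of the algorithm.

\begin{lemma}\label{lem:round}
For every rational $\gamma\in[0,1]$, one can compute in polynomial time a $\gamma$-relaxed solution $B$ with $|B|\ge\OPT-(1-\gamma)\nu$.
\end{lemma}

\begin{lemma}\label{lem:spread}
Given a solution $A$, one can compute in polynomial time a spread solution of value at least $|A|$.
\end{lemma}

\begin{lemma}\label{lem:search}
Given a solution $A$, one can find an improving admissible chain, or decide that none exists, in time $2^{O(K)}|\cI|^{O(p)}$.
\end{lemma}

The fourth lemma is the formal version of~\eqref{eq:overview}.

\begin{lemma}\label{lem:structure}
If a spread solution $A$ has no improving admissible chain, then
$$3|A|\ \ge\ 2\cdot\OPT+\nu-\frac4L\cdot\OPT .$$
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}]
By Observation~\ref{obs:apply} and Lemma~\ref{lem:spread}, at most $n$ chains are applied. Since $K=O(\eps^{-2}\log(2n))$ and $p=O(\eps^{-2})$, the running time is $|\cI|^{O(\eps^{-2})}$. By Lemma~\ref{lem:structure}, the final solution $A$ satisfies
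\begin{equation}\label{eq:A}
|A|\ \ge\ \frac{2\cdot\OPT+\nu}{3}-\eps\cdot\OPT .
\end{equation}
Take the average of~\eqref{eq:A} and the bound of Lemma~\ref{lem:round}, with weights proportional to $3(1-\gamma)$ and $1$. The terms in $\nu$ cancel, and we get
$$\max\{|A|,|B|\}\ \ge\ \frac{3(1-\gamma)|A|+|B|}{4-3\gamma}\ \ge\ \left(\frac{3-2\gamma}{4-3\gamma}-\eps\right)\cdot\OPT .$$
This proves Theorem~\ref{thm:tradeoff}, and $\gamma=0$ gives the first part of Theorem~\ref{thm:main}. If $k_b\le k$ for all $b$, then an optimal solution has at least $\OPT/k$ nonempty bins. Hence $\nu\ge\OPT/k$, and the second part follows from~\eqref{eq:A}.
\end{proof}

\section{The Analysis}\label{sec:analysis}

\subsection{The Proof of Lemma~\ref{lem:round}}

We use the construction of Shmoys and Tardos~\cite{ST} and bound the probability that a bin is overloaded. Let $y$ be an optimal solution of the following LP, which has a variable for each placement:
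$$
\begin{aligned}
\max\ \sum_{(i,b)}y_{i,b}\qquad\textnormal{s.t.}\qquad
&\sum_b y_{i,b}\le1 &&\forall i\in I,\\
&\sum_i s_b(i)\,y_{i,b}\le1,\quad \sum_i y_{i,b}\le k_b &&\forall b\in[m],\\
&y\ge0 .
\end{aligned}
$$
Its value is at least $\OPT$. For each bin $b$, sort the items with $y_{i,b}>0$ by non-increasing size. Represent them by consecutive half-open intervals of lengths $y_{i,b}$, starting at $0$. The {\em groups} of $b$ are the intervals $[g-1,g)$ for $1\le g\le\lceil\sum_iy_{i,b}\rceil$, so there are at most $k_b$ of them. A group is {\em full} if the item intervals cover it. Only the last group of a bin can fail to be full.

The lengths of the intersections between item intervals and groups form a fractional bipartite matching. In polynomial time, write it as a convex combination of polynomially many matchings (see~\cite{Sch}). Draw a matching $M$ from this distribution, and put each matched item in the bin of its group. The expected number of packed items is at least $\OPT$. Each bin $b$ receives at most $k_b$ items, and its load $\Lambda_b$ has expectation at most $1$. Every full group is matched with probability $1$.

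Let $\lambda_b$ be the sum, over the full groups of $b$, of the smallest size of an item meeting the group. Then $\Lambda_b\ge\lambda_b$ always, so $\lambda_b\le1$. An item matched to group $g\ge2$ is no larger than any item meeting group $g-1$, which is full. So the items matched to groups other than the first have total size at most $\lambda_b$, and $\Lambda_b\le\lambda_b+1$. Whenever $\Lambda_b>1+\gamma$, discard the item matched to the first group of $b$. This leaves a $\gamma$-relaxed solution.

Let $q_b=\Pr(\Lambda_b>1+\gamma)$. If $q_b>0$, then $\lambda_b>\gamma$, and therefore
$$1\ \ge\ \mathbb{E}[\Lambda_b]\ \ge\ (1-q_b)\gamma+q_b(1+\gamma)\ =\ \gamma+q_b .$$
Moreover, a bin with $q_b>0$ has at least two groups, so its first group is always matched. One matching thus gives distinct items to all such bins, and there are at most $\nu$ of them. The expected number of discarded items is at most $(1-\gamma)\nu$. We try all the matchings in the combination and return the best outcome. \qed

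\subsection{The Proof of Lemma~\ref{lem:spread}}

Suppose that $A$ has fewer than $\nu$ nonempty bins. Choose one item from each nonempty bin. These choices form a matching that is not maximum, so we can find an augmenting path
$$b_0,\ i_1,\ b_1,\ \ldots,\ b_{t-1},\ i_t .$$
Here $b_0$ is empty, each $(i_j,b_{j-1})$ is a placement, $i_j$ is the item chosen from $b_j$ for $j<t$, and $i_t$ is not a chosen item.

Let $q$ be the first index for which $i_q$ is unpacked or shares its bin with another item. It exists because $i_t$ has this property. For $1\le j<q$ we have $A_{b_j}=\{i_j\}$. Move $i_j$ to $b_{j-1}$ for all $j\in[q]$. Each of $b_0,\ldots,b_{q-1}$ now holds a single item that fits, and the former bin of $i_q$, if any, is still nonempty. The number of nonempty bins has grown, and no item was lost. Repeat until the solution is spread. \qed

\subsection{The Proof of Lemma~\ref{lem:search}}

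Let $W$ consist of all items and all slots. A chain of length at most $K$ involves at most $K$ elements of $W$, namely its slots and the items of its placements. By (C1) and (C2) these elements are distinct. We go over the colorings $\chi:W\to[K]$ of Lemma~\ref{lem:hash}, and for each one we build a directed graph.

A vertex is a tuple $(E,E',\Gamma,g)$, where $E$ and $E'$ are exchanges of order at most $p$, $\Gamma\subseteq[K]$, and $g$ is an integer with $|g|\le K$. Write $\chi(E'')$ for the set of colors of the slots and placed items of an exchange $E''$. There is an arc from $(E,E',\Gamma,g)$ to
$$\bigl(E',\ E'',\ \Gamma\cup\chi(E''),\ g+\gain(E'')\bigr)$$
if the following conditions hold.
\begin{itemize}
\item $|\chi(E'')|$ equals the order of $E''$, and $\chi(E'')\cap\Gamma=\emptyset$.
\item Every home of a placement of $E'$ is a slot of $E$, $E'$ or $E''$.
\end{itemize}
Let $E_\emptyset$ be the empty exchange. We look for a walk from $(E_\emptyset,E_\emptyset,\emptyset,0)$ to a vertex $(E,E_\emptyset,\Gamma,g)$ with $g>0$.

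The exchanges introduced along such a walk form an improving admissible chain. Indeed, the first condition ensures (C1), (C2) and the bound on the length, and the second ensures (C3). Conversely, an improving admissible chain gives such a walk whenever $\chi$ is injective on its elements, and this holds for some coloring in the family. Each graph has size $2^{O(K)}|\cI|^{O(p)}$, which gives the running time. \qed

\section{Exchange Forests}\label{sec:structure}

We now prove Lemma~\ref{lem:structure}. Fix a spread solution $A$ with its slots, and let $O$ be the set of placements of an optimal solution. Distinct members of $O$ have distinct items, so no slot is the home of two of them. The objects constructed in this section are used only in the analysis.

\subsection{The Forest}

\begin{lemma}\label{lem:forest}
There are a set $P\subseteq O$ with $|P|\ge\left(1-\frac1L\right)\OPT$ and a bipartite forest $\mathcal{T}$ between $P$ and the slots, in which every edge joins a placement to a slot of the same bin, with the following properties. Here $N(X)$ is the set of neighbors of $X$ in $\mathcal{T}$.
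\begin{enumerate}
\item[(F1)] For every $X\subseteq P$, the pair $(X,N(X))$ is an exchange.
\item[(F2)] Every placement has at most two vacant neighbors. A vacant slot with more than one neighbor belongs to an empty bin.
\item[(F3)] Every tree of $\mathcal{T}$ has diameter at most $4L-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a forest on all of $O$, one bin at a time. As $|O_b|\le k_b$, there is an injection $\pi$ from $O_b$ to the slots of $b$. Define the {\em deficit} of $o\in O_b$ and the {\em surplus} of a slot $\sigma$ of $b$ by
$$\delta(o)=\max\{0,\ s(o)-\wid(\pi(o))\},\qquad
\rho(\sigma)=\begin{cases}\max\{0,\ \wid(\sigma)-s(o)\}&\textnormal{if }\sigma=\pi(o),\\ \wid(\sigma)&\textnormal{if }\sigma\notin\pi(O_b).\end{cases}$$
The total surplus minus the total deficit is $1-s(O_b)\ge0$. Represent the deficits by consecutive half-open intervals starting at $0$, and do the same for the surpluses. Join $o$ to $\pi(o)$, and also to every slot whose interval meets the interval of $o$. The second step is the northwest corner rule for transportation problems.

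This graph is a forest. For each $o$, either $\delta(o)=0$ or $\rho(\pi(o))=0$, so the edge between $o$ and $\pi(o)$ has an endpoint of degree one. A cycle would therefore consist of intersections of nonempty intervals. Take an interval on the cycle whose right endpoint is leftmost. Both of its neighbors on the cycle contain all points just to the left of that endpoint. This is impossible, since these two neighbors are disjoint.

Let $X\subseteq O_b$. Then $\pi(X)\subseteq N(X)$, so $|X|\le|N(X)|$. The intervals of $X$ are covered by those of $N(X)$, so $\delta(X)\le\rho(N(X))$. Hence
$$s(X)\ =\ \sum_{o\in X}\bigl(\wid(\pi(o))-\rho(\pi(o))\bigr)+\delta(X)\ \le\ \sum_{\sigma\in N(X)}\bigl(\wid(\sigma)-\rho(\sigma)\bigr)+\rho(N(X))\ =\ \wid(N(X)).$$
This gives (F1). A slot of width $0$ has no surplus, so it can be adjacent only to its preimage under $\pi$. The only other vacant slots are the first slots of empty bins. This gives (F2).

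Finally, root each tree at a slot. Each placement then has depth $2q+1$ for some $q\ge0$. Classify the placements by $q$ modulo $L$, delete a smallest class, and let $P$ be the remaining placements. Their neighborhoods are unchanged, so (F1) and (F2) still hold. A downward path now contains at most $L-1$ placements, and so at most $2L-2$ edges. This gives (F3).
\end{proof}

\subsection{Free Slots and Dense Pairs}

For $o\in P$, let $N^*(o)$ be the set of its {\em occupied} neighbors in $\mathcal{T}$. Some occupied slots can be taken over at no loss, through a sequence of one-for-one replacements that ends with an unpacked item. To capture them, let $F_0=\emptyset$ and
$$F_{j+1}=\bigl\{\sigma\ \big|\ \textnormal{some $o\in P$ has $N^*(o)=\{\sigma\}$, and $o$ has no home or $\home(o)\in F_j$}\bigr\}.$$
By induction $F_0\subseteq F_1\subseteq\cdots$, and each of these sets consists of occupied slots. So there is $r\in\{0,\ldots,L-1\}$ with
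\begin{equation}\label{eq:stable}
|F_{r+1}|\ \le\ |F_r|+\frac{|A|}{L}.
\end{equation}
Let $F=F_r$, and call its members {\em free}. The {\em rank} of $\sigma\in F$ is the least $j$ with $\sigma\in F_j$, so it lies between $1$ and $L-1$. For each $\sigma\in F$ fix a {\em witness} $\wit(\sigma)\in P$ such that $N^*(\wit(\sigma))=\{\sigma\}$, and $\wit(\sigma)$ either has no home or has a free home of smaller rank.

For $o\in P$ define
$$\bigl(e(o),\ d(o)\bigr)=\begin{cases}\bigl(N^*(o)\cup\{\home(o)\},\ |N^*(o)|+1\bigr)&\textnormal{if $o$ has a home outside $F$,}\\ \bigl(N^*(o),\ |N^*(o)|\bigr)&\textnormal{otherwise.}\end{cases}$$
Let $H$ be the multigraph whose vertices are the occupied slots, and whose edges are the placements $o\in P$ with $d(o)\in\{1,2\}$. The endpoints of $o$ are the members of $e(o)$, and $o$ is a loop if $|e(o)|=1$. In particular, $\wit(\sigma)$ is a loop at $\sigma$.

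\begin{definition}[Dense pair]
Let $U$ be a set of occupied slots and $D\subseteq P$. The pair $(U,D)$ is {\em dense} if $|D|>|U|$, and every $o\in D$ has $d(o)\le2$ and $e(o)\subseteq U$. It is {\em short} if $|U|\le\ell$.
\end{definition}

A subgraph of $H$ with more edges than vertices is a dense pair. So is $(\emptyset,\{o\})$ when $d(o)=0$. Lemma~\ref{lem:structure} is an immediate consequence of the next two lemmas.

\begin{lemma}\label{lem:count}
If there is no short dense pair, then $3|A|\ge2\cdot\OPT+\nu-\frac4L\cdot\OPT$.
\end{lemma}

\begin{lemma}\label{lem:chain}
If there is a short dense pair, then $A$ has an improving admissible chain.
\end{lemma}

\subsection{The Proof of Lemma~\ref{lem:count}}

We need a variant of a lemma of Berman and F\"urer~\cite{BF}. A proof with our constants is given in Section~\ref{sec:deferred}.

\begin{lemma}\label{lem:graph}
A multigraph with $v\ge1$ vertices and at least $\left(1+\frac1L\right)v$ edges has a subgraph that has more edges than vertices, and has at most $L(4\lceil\log_2v\rceil+6)$ vertices.
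\end{lemma}

Assume there is no short dense pair. Let $n_j$ be the number of placements $o\in P$ with $d(o)=j$, and let $z$ be the number of placements $o\in P$ with $N^*(o)=\emptyset$. Then $n_0=0$. The multigraph $H$ has $|A|\le n$ vertices and $n_1+n_2$ edges, so Lemma~\ref{lem:graph} gives
\begin{equation}\label{eq:n12}
n_1+n_2\ \le\ \left(1+\frac1L\right)|A| .
\end{equation}

Consider a placement with $d(o)=1$ that is not counted by $z$. It has one occupied neighbor and no home outside $F_r$, so it is a loop at a slot of $F_{r+1}$. Two loops at the same slot would form a short dense pair. Therefore, by~\eqref{eq:stable},
\begin{equation}\label{eq:n1}
n_1\ \le\ z+|F|+\frac{|A|}{L}.
\end{equation}
From~\eqref{eq:n12} and~\eqref{eq:n1} we obtain
\begin{equation}\label{eq:lower}
\sum_{o\in P}d(o)\ \ge\ 3|P|-(n_1+n_2)-n_1\ \ge\ 3|P|-\left(1+\frac2L\right)|A|-z-|F| .
\end{equation}

For an upper bound, restrict $\mathcal{T}$ to the $|A|$ occupied slots and the $|P|-z$ placements that have an occupied neighbor. No edge joins two bins, and $A$ has $\nu$ nonempty bins. So this forest has at least $\nu$ trees, and
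$$\sum_{o\in P}|N^*(o)|\ \le\ |P|-z+|A|-\nu .$$
At most $|A|-|F|$ placements have a home outside $F$. Thus
\begin{equation}\label{eq:upper}
\sum_{o\in P}d(o)\ \le\ |P|+2|A|-\nu-z-|F| .
\end{equation}
By~\eqref{eq:lower} and~\eqref{eq:upper}, we have $\left(3+\frac2L\right)|A|\ge2|P|+\nu$. The lemma follows, since $|P|\ge\left(1-\frac1L\right)\OPT$ and $|A|\le\OPT$. \qed

\subsection{The Proof of Lemma~\ref{lem:chain}}

Choose a dense pair $(U,D)$ with $|U|$ minimum, so that $|U|\le\ell$. By dropping placements we may assume $|D|=|U|+1$. We first complete the pair to an exchange of gain $1$, and then split this exchange into a chain.

\paragraph{Completing the pair.} The {\em trail} of $o\in D$ is the sequence $o_0=o,o_1,\ldots$ defined as follows. If $o_j$ has no home, or its home is in $U$, the trail ends. Otherwise, append
$$o_{j+1}=\wit(\home(o_j)).$$
This is well defined. For $j=0$, a home outside $F$ would lie in $e(o)\subseteq U$. For $j\ge1$, the home of a witness is free. The ranks of the slots used decrease along the trail, so a trail has at most $L$ placements.

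An appended placement $\wit(\sigma)$ has $e(\wit(\sigma))=\{\sigma\}$ with $\sigma\notin U$, so it is not in $D$. Its predecessor is the unique member of $P$ whose home is $\sigma$. Tracing predecessors back to $D$ shows that the trails are pairwise disjoint and have no repetitions.

Let $X$ be the union of the trails, and let $Y=U\cup N(X)$. By (F1), the pair $(X,Y)$ is an exchange. By construction, $Y$ contains the home of every member of $X$ that has one. The occupied slots of $Y$ are the slots of $U$, together with one further slot for each appended placement. These further slots are distinct, since each appended placement is the witness of its slot. Hence
$$\gain(X,Y)\ =\ |X|-|U|-|X\setminus D|\ =\ 1 .$$
By (F2), each member of $X$ has at most three neighbors outside $U$. So the order of $(X,Y)$ is at most
$$4|X|+|U|\ \le\ 5L(|U|+1)\ \le\ K .$$

If $U=\emptyset$, the order is at most $5L\le p$, and $(X,Y)$ alone is the required chain. From now on assume $U\ne\emptyset$. By minimality no placement has $d(o)=0$, so $G=(U,D)$ is a subgraph of $H$.

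\begin{claim}\label{claim:shape}
The multigraph $G$ is connected and has minimum degree at least $2$. One or two of its vertices have degree at least $3$, and every loop is at such a vertex. Moreover, $|U\cap F|\le2$.
\end{claim}

\begin{proof}
If $G$ were disconnected, one of its components would be a smaller dense pair. If a vertex were incident with at most one edge, deleting it would leave a smaller dense pair. So every vertex is incident with at least two edges, and a vertex with a loop has degree at least $3$. Also $\sum_{\sigma\in U}(\deg\sigma-2)=2|D|-2|U|=2$, so one or two vertices have degree at least $3$.

Suppose that $U$ contains three free slots. Among all paths of $G$ that join two distinct free slots, take a shortest one. It contains no third free slot. Together with the witness loops at its two ends, it forms a dense pair with fewer than $|U|$ slots. This is a contradiction.
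\end{proof}

\paragraph{Levels.} Let $Z\subseteq U$ consist of the following vertices:
\begin{itemize}
\item the vertices of degree at least $3$ in $G$;
\item the free slots in $U$;
\item one endpoint of each $o\in D$ whose trail ends with a placement whose home is in $U\cap F$.
\end{itemize}
Each slot is the home of at most one member of $P$, and the trails are disjoint. So Claim~\ref{claim:shape} gives at most two vertices of each kind, and $1\le|Z|\le6$.

We assign a {\em level} to every element of $X\cup Y$. The level of $\sigma\in U$ is its distance from $Z$ in $G$. For $o\in D$, all placements on the trail of $o$ get the minimum level of an endpoint of $o$. A slot of $Y\setminus U$ gets the level of its neighbors in $X$.

The last rule is consistent. An occupied slot of $Y\setminus U$ has exactly one neighbor in $X$, namely its witness. If a vacant slot has several neighbors in $X$, then by (F2) it lies in an empty bin. These neighbors have $N^*(o)=\emptyset$, so they are not witnesses, and hence they are loops of $G$. By Claim~\ref{claim:shape}, they all have level $0$.

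\begin{claim}\label{claim:levels}
If $o\in X$, and $\sigma$ is the home of $o$ or a neighbor of $o$ in $\mathcal{T}$, then the levels of $o$ and $\sigma$ differ by at most $1$. Each level contains at most $126L$ elements of $X\cup Y$.
\end{claim}

\begin{proof}
We consider three cases for the first statement.
\begin{itemize}
\item If $\sigma\notin U$, then $\sigma$ is a neighbor of $o$ or of the next placement on the same trail. So the levels are equal.
\item If $\sigma\in U\cap e(o)$, then $o$ is not an appended placement. So $o\in D$, and $\sigma$ is one of its endpoints.
\item If $\sigma\in U\setminus e(o)$, then $\sigma$ is the home of $o$ and is free. So $o$ ends its trail, and by the choice of $Z$ both levels are $0$.
\end{itemize}
For the second statement, all vertices of $G$ outside $Z$ have degree $2$, and the degrees in $Z$ sum to $2|Z|+2\le14$. A path leaving $Z$ through vertices of degree $2$ is determined by its first step and its length. Hence each level contains at most $14$ slots of $U$. Every edge of $D$ has an endpoint on its own level, so each level contains at most $28$ edges of $D$, and at most $28L$ placements. Each placement has at most three neighbors outside $U$. The total is at most $14+4\cdot28L\le126L$.
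\end{proof}

\paragraph{Splitting the exchange.} Call the connected components of the subgraph of $\mathcal{T}$ induced by $X\cup Y$ {\em blocks}. A block contains all the neighbors of its placements, so by (F1) it is an exchange. By (F3) and Claim~\ref{claim:levels}, the levels within a block differ by at most $4L-4$. The {\em base} of a block is the minimum level in it.

For $j\ge1$, let $(X^j,Y^j)$ be the union of the blocks whose base lies in $[4L(j-1),4Lj)$. A union of disjoint exchanges is an exchange. The sets $Y^j$ partition $Y$ and the sets $X^j$ partition $X\subseteq O$, so (C1) and (C2) hold.

If $o\in X$ has a home, then by Claim~\ref{claim:levels} the bases of the blocks containing $o$ and $\home(o)$ differ by at most $(4L-4)+1<4L$. This gives (C3). Each $(X^j,Y^j)$ meets at most $8L$ levels, so its order is at most $8L\cdot126L=p$. The chain has length at most $K$ and total gain $1$. It is therefore admissible and improving. \qed

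\subsection{Deferred Proof of Lemma~\ref{lem:graph}}\label{sec:deferred}

Let $G$ be a minimal nonempty subgraph with $|E(G)|\ge\left(1+\frac1L\right)|V(G)|$. It has a vertex of degree at least $3$. By minimality it is connected and has no vertex of degree at most $1$. It also has no path on $L$ vertices of degree $2$, since deleting these vertices would remove at most $L+1$ edges and preserve the inequality. Suppress the vertices of degree $2$. The resulting multigraph $G'$ has minimum degree at least $3$, and each of its edges stands for at most $L$ edges of $G$.

Take a breadth-first search tree of $G'$ and let $h=\lceil\log_2v\rceil$. Let $a_j$ be the number of vertices at depth $j$. Let $x_j$ be the number of ends of non-tree edges at depth $j$, where a loop has two ends. Then $a_1\ge3-x_0$, and $a_{j+1}\ge2a_j-x_j$ for $j\ge1$. Consequently,
$$2^h\ \ge\ v\ >\ a_{h+1}\ \ge\ 2^h\Bigl(3-\sum_{j=0}^h2^{-j}x_j\Bigr),$$
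which implies $\sum_{j=0}^hx_j\ge3$. So there are two non-tree edges that each have an end at depth at most $h$. All their ends have depth at most $h+1$.

These two edges, together with the tree paths from their ends to the root, form a subgraph with one more edge than vertices and with at most $4h+6$ edges. Restoring the suppressed vertices preserves the difference between the numbers of edges and vertices, and leaves at most $L(4h+6)$ edges. \qed

\section{Reduction from Makespan Minimization}\label{sec:reduction}

\begin{proof}[Proof of Corollary~\ref{cor:makespan}]
Let there be $n$ jobs with positive integer processing times $t_b(i)$. For an integer $\tau\ge1$, consider the UGAP instance with sizes $s_b(i)=t_b(i)/\tau$ and bounds $k_b=n$. Call $\tau$ {\em good} if Algorithm~1 packs at least $\left(\frac{3-2\gamma}{4-3\gamma}-\eps\right)n$ items of this instance.

For $\tau\ge T$ the optimum of the instance is $n$, so every such $\tau$ is good by Theorem~\ref{thm:tradeoff}. Run a binary search between $0$ and $\sum_i\min_bt_b(i)$. At each step, move the upper end to the midpoint if the midpoint is good, and move the lower end there otherwise. The upper end is always good, and the lower end is always smaller than $T$. The search ends with a good value $\tau\le T$, and the corresponding schedule has makespan at most $(1+\gamma)T$.
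\end{proof}

\begin{thebibliography}{99}

\bibitem{AYZ}
Alon, N., Yuster, R., Zwick, U.: Color-coding. J. ACM \textbf{42}(4), 844--856 (1995)

\bibitem{AGTW}
Armbruster, A., Grandoni, F., Tinguely, A., Wiese, A.: Improved approximation algorithms for non-preemptive throughput maximization. arXiv:2603.29451 (2026)

\bibitem{BF}
Berman, P., F\"urer, M.: Approximating maximum independent set in bounded degree graphs. In: Proc. SODA, pp. 365--371 (1994)

\bibitem{CG}
Chakrabarty, D., Goel, G.: On the approximability of budgeted allocations and improved lower bounds for submodular welfare maximization and GAP. SIAM J. Comput. \textbf{39}(6), 2189--2211 (2010)

\bibitem{CK}
Chekuri, C., Khanna, S.: A polynomial time approximation scheme for the multiple knapsack problem. SIAM J. Comput. \textbf{35}(3), 713--728 (2005)

\bibitem{CKK}
Cherniavskii, M., Koshelev, M., Kupavskii, A., Moiseev, S., Ozhegov, F., Shekhovtsov, A.: A $(12/11+\eps)$-approximation for nonpreemptive throughput maximization. arXiv:2611.24201 (2026)

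\bibitem{Cyg}
Cygan, M.: Improved approximation for 3-dimensional matching via bounded pathwidth local search. In: Proc. FOCS, pp. 509--518 (2013)

\bibitem{CGM}
Cygan, M., Grandoni, F., Mastrolilli, M.: How to sell hyperedges: the hypermatching assignment problem. In: Proc. SODA, pp. 342--351 (2013)

\bibitem{DGR}
Davies, S., Guruswami, V., Ren, X.: Scheduling problems with constrained rejections. arXiv:2511.00184 (2025)

\bibitem{DKS}
Doron-Arad, I., Kulik, A., Shachnai, H.: An EPTAS for cardinality constrained multiple knapsack via iterative randomized rounding. arXiv:2308.12622 (2023)

\bibitem{FV}
Feige, U., Vondr\'ak, J.: Approximation algorithms for allocation problems: improving the factor of $1-1/e$. In: Proc. FOCS, pp. 667--676 (2006)

\bibitem{FGMS}
Fleischer, L., Goemans, M.X., Mirrokni, V.S., Sviridenko, M.: Tight approximation algorithms for maximum separable assignment problems. Math. Oper. Res. \textbf{36}(3), 416--431 (2011)

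\bibitem{FY}
F\"urer, M., Yu, H.: Approximating the $k$-set packing problem by local improvements. In: Proc. ISCO, pp. 408--420 (2014)

\bibitem{Hal}
Halld\'orsson, M.M.: Approximating discrete collections via local improvements. In: Proc. SODA, pp. 160--169 (1995)

\bibitem{LST}
Lenstra, J.K., Shmoys, D.B., Tardos, \'E.: Approximation algorithms for scheduling unrelated parallel machines. Math. Program. \textbf{46}, 259--271 (1990)

\bibitem{NSS}
Naor, M., Schulman, L.J., Srinivasan, A.: Splitters and near-optimal derandomization. In: Proc. FOCS, pp. 182--191 (1995)

\bibitem{NBY}
Nutov, Z., Beniaminy, I., Yuster, R.: A $(1-1/e)$-approximation algorithm for the generalized assignment problem. Oper. Res. Lett. \textbf{34}(3), 283--288 (2006)

\bibitem{Sch}
Schrijver, A.: Combinatorial Optimization: Polyhedra and Efficiency. Springer (2003)

\bibitem{ST}
Shmoys, D.B., Tardos, \'E.: An approximation algorithm for the generalized assignment problem. Math. Program. \textbf{62}, 461--474 (1993)

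\bibitem{SW}
Sviridenko, M., Ward, J.: Large neighborhood local search for the maximum set packing problem. In: Proc. ICALP, pp. 792--803 (2013)

\bibitem{Vis}
Viswanathan, V.: Improved hardness results for Nash social welfare, budgeted allocation and GAP via the Unique Games Conjecture. arXiv:2605.27098 (2026)

\end{thebibliography}

\appendix
\section{Applications}\label{sec:app}

In~\cite{DKS}, a knapsack and a cardinality constraint model the memory and the processors of identical hosts in a data center. UGAP models admission control when the hosts differ. A request may need different amounts of memory on different hosts, and a size larger than $1$ marks a host on which it cannot run. Theorem~\ref{thm:main} then admits at least a $\frac34-\eps$ fraction of the largest possible number of requests. If memory may be overcommitted by one half, Theorem~\ref{thm:tradeoff} raises the fraction to $\frac45-\eps$.

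\end{document}
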